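\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmF}{Filtration Theorem}
\newtheorem*{conjN}{Nodal Conjectures}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\hy}{\mathbb{H}^2}
\newcommand{\pa}{\partial}
\newcommand{\si}{\Sigma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Isom}{Isom}

\title[On minimal hypersurfaces as nodal sets]{On minimal hypersurfaces as nodal sets: genericity and hyperbolic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talipov conjectured that every closed Riemannian manifold contains a closed embedded minimal hypersurface, and even infinitely many, which is the zero set of a finite sum of Laplace eigenfunctions. We disprove both conjectures for a generic metric on every closed manifold of dimension at least two. In dimensions three to seven the first conjecture nevertheless holds for a dense set of metrics. On a closed hyperbolic surface we prove that a finite sum of eigenfunctions vanishing on a geodesic is odd across it. It follows that the second conjecture fails for every such surface, and we determine those for which the first one holds.
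\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$, $n\geq 1$, be a closed connected Riemannian manifold. Two sequences are attached to it by min-max procedures,
$$0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots\qquad\text{and}\qquad 0<\omega_1\leq\omega_2\leq\cdots.$$
The first is the Laplace spectrum, with eigenfunctions $\phi_0,\phi_1,\dots$. The second is the \emph{volume spectrum} of Gromov \cite{Gro}. It obeys a Weyl law \cite{LMN} and is realized by minimal hypersurfaces \cite{MN,Zho}, or by closed geodesics if $n=1$ \cite{CM}. The two theories are linked by the spaces
$$E_N(g)=\mathrm{span}\{\phi_0,\dots,\phi_N\},\qquad E(g)=\bigcup_{N}E_N(g).$$
Marques and Neves \cite{MN} proposed to sweep out $M$ by zero sets of functions in $E_N(g)$, and Beck, Becker-Kahn and Hanin \cite{BBH} showed that these sweepouts are admissible. Talipov recently proved that they recover all the widths.

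\begin{thmF}[Talipov \cite{Ta}]
Let $\nu_p^N$ be the infimum, over the $p$-sweepouts with values in the projective space of $E_N(g)$, of the largest volume of a zero set in the family. Then $\omega_p=\lim_{N\to\infty}\nu_p^N$ for every $p\geq1$.
\end{thmF}

This result concerns families of hypersurfaces. In the same paper it is conjectured that the link also holds for individual ones. Let us call a set \emph{nodal} if it equals $\{f=0\}$ for some nonzero $f\in E(g)$.

\begin{conjN}[Talipov {\cite[Section 2]{Ta}}]
Let $(M,g)$ be a closed Riemannian manifold.
\begin{itemize}
\item[(a)] (Realization) Some smooth closed embedded minimal hypersurface of $(M,g)$ is nodal.
\item[(b)] (Abundance) Infinitely many such hypersurfaces are nodal.
\end{itemize}
\end{conjN}

Item (b) is a nodal version of Yau's abundance conjecture, which was proved by Song \cite{So} for $3\leq n+1\leq 7$. Both items hold for round spheres and flat tori. Moreover, if $n\geq2$, every separating closed connected hypersurface is the zero set of a first eigenfunction of some metric, by Enciso and Peralta-Salas \cite{EP}.

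In this paper we show that both conjectures are false. Denote by $\cM$ the space of smooth metrics on $M$ with the $C^\infty$ topology. Our first result is the following.

\begin{thm}\label{thm:generic}
Let $M$ be a closed connected manifold of dimension at least two. There is a residual set of metrics $g\in\cM$ for which no nonzero $f\in E(g)$ vanishes on a nonempty open subset of a closed immersed minimal hypersurface of $(M,g)$. In particular, both Nodal Conjectures fail for these metrics.
\end{thm}

The word ``residual'' cannot be replaced by ``open and dense'', as the next result shows.

\begin{thm}\label{thm:dense}
Suppose $3\leq n+1\leq7$, or $M$ is an orientable surface of genus at least two. Then the metrics which satisfy the realization conjecture form a dense subset of $\cM$.
\end{thm}

Theorem \ref{thm:generic} says nothing about any given metric. For hyperbolic surfaces we obtain a complete answer. Recall two facts about single eigenfunctions on surfaces of constant curvature:
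\begin{itemize}
\item An eigenfunction which vanishes on a geodesic is odd under the reflection in that geodesic. This follows from unique continuation; see Ghosh, Reznikov and Sarnak \cite{GRS} for its role in the study of Maass forms.
\item (Bourgain--Rudnick \cite{BR}) On the standard flat two-torus, an analytic arc on which eigenfunctions of arbitrarily large eigenvalue vanish lies on a closed geodesic.
\end{itemize}
The first fact has no local analogue for sums. Given a geodesic $\ell\subset\hy$ and $\mu>0$, there is a bounded $\mu$-eigenfunction which depends only on the distance to $\ell$ and equals $1$ on $\ell$. The difference of two of these is even and vanishes on $\ell$. We prove that this cannot happen on a compact quotient. Denote by $R_\ell$ the reflection in $\ell$.

\begin{thm}\label{thm:odd}
Let $X=\Gamma\backslash\hy$ be a closed oriented hyperbolic surface, and let $f\in E(X)$, viewed as a function on $\hy$. If $f$ vanishes on a segment of a geodesic $\ell$, then $f\circ R_\ell=-f$.
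\end{thm}

We call the image of $\ell$ in $X$ a \emph{mirror} if the group generated by $\Gamma$ and $R_\ell$ is discrete.

\begin{thm}\label{thm:mirror}
Let $X$ be a closed oriented hyperbolic surface of genus $m$.
\begin{itemize}
\item[(a)] Every geodesic on which a nonzero $f\in E(X)$ vanishes is a mirror, and $X$ has only finitely many mirrors. Hence the abundance conjecture fails for $X$.
\item[(b)] The surfaces which have a mirror lie in a countable union of submanifolds of dimension at most $3m-3$ of the $(6m-6)$-dimensional Teichm\"uller space. The realization conjecture fails for all the other ones.
\item[(c)] A nonempty union $\si$ of disjoint simple closed geodesics is nodal if, and only if, it bounds a domain and its preimage in $\hy$ is invariant under the reflection in each of its components. In this case $\si$ is the zero set of a single eigenfunction.
\end{itemize}
\end{thm}

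The proof of Theorem \ref{thm:generic} is a perturbation argument in the tradition of Albert \cite{Al} and Uhlenbeck \cite{Uh}. Theorem \ref{thm:dense} comes from a fixed point argument. For Theorem \ref{thm:odd} we transport the relation $f|_\ell=0$ towards the circle at infinity, where it becomes a relation along long horocycle segments, and then we use theorems of Ratner \cite{Ra} and Shah \cite{Sh}. We do not know whether the abundance conjecture holds for a dense set of metrics.\\

\noindent
{\bf Plan of the paper}: Section \ref{sec:2} collects the known results that we need. Theorems \ref{thm:generic} and \ref{thm:dense} are proved in Section \ref{sec:3}, and Theorems \ref{thm:odd} and \ref{thm:mirror} in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\noindent
{\bf Notation}:
\begin{itemize}
\item $\Delta=\dv\nabla$, so that $\Delta\phi_j=-\lambda_j\phi_j$.
\item $N$ is a \emph{gap} of $g$ if $\lambda_N<\lambda_{N+1}$. This is an open condition on $g$, and under it $E_N(g)$ depends continuously on $g$. Every metric has arbitrarily large gaps.
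\item The \emph{components} of $f\in E(g)$ are the terms of the decomposition $f=\sum_jf_j$, where $\Delta f_j=-\mu_jf_j$ and the $\mu_j$ are distinct.
\item $\Vert\cdot\Vert_s$ is the norm of the Sobolev space $H^s$.
\end{itemize}

\subsection{Bumpy metrics and min-max theory}

A closed minimal immersion is \emph{nondegenerate} if it has no nontrivial normal Jacobi field. A metric is \emph{bumpy} if all its closed immersed minimal hypersurfaces are nondegenerate.

\begin{thm}[White \cite{Wh}; Abraham \cite{Ab} and Anosov \cite{An} for $n=1$]\label{thm:bumpy}
The bumpy metrics form a residual subset of $\cM$.
\end{thm}

The implicit function theorem, applied to normal graphs over a fixed immersion, gives the following.

\begin{prop}\label{prop:ift}
Let $\iota:\si^n\to M$ be a nondegenerate closed minimal immersion for $g$. There are $C^\infty$ neighborhoods $\cU$ of $g$ and $\cV$ of $\iota$, and a continuous family of immersions $\iota_{g'}:\si\to M$, $g'\in\cU$, such that:
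\begin{itemize}
\item[(a)] $\iota_{g'}$ is $g'$-minimal, and every $g'$-minimal immersion in $\cV$ is a reparametrization of it;
\item[(b)] if $g',g''\in\cU$ agree near $\iota_{g'}(\si)$, then $\iota_{g''}=\iota_{g'}$.
\end{itemize}
\end{prop}

We say that a closed embedded hypersurface \emph{bounds} if it is the boundary of a smooth domain, not necessarily connected, lying on one side of it.

\begin{thm}[Zhou {\cite[Theorem 4.1]{Zho}}]\label{thm:zhou}
If $3\leq n+1\leq7$ and $g$ is bumpy, then $(M,g)$ contains a nonempty closed embedded minimal hypersurface which bounds.
\end{thm}

Indeed, the min-max hypersurface that \cite{Zho} associates to the paths of sets from $\emptyset$ to $M$ is a limit with multiplicity one of boundaries with prescribed mean curvature. On an orientable surface of genus at least two the same conclusion holds for every metric: a shortest curve in the free homotopy class of an essential separating simple curve is simple \cite{FHS}.

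\subsection{Lattices and horocycles}

We use the upper half-plane and write $G=\mathrm{PSL}_2(\re)$. Let $n(x)$ and $a(y)$ be the elements $z\mapsto z+x$ and $z\mapsto yz$.

\begin{lem}\label{lem:closed}
A closed subgroup of $\Isom(\hy)$ which contains a cocompact lattice of $G$ is discrete or contains $G$.
\end{lem}

\begin{proof}
Its Lie algebra is invariant under the adjoint action of the lattice, which is Zariski dense in $G$. Hence it is an ideal of $\mathfrak{sl}_2(\re)$.
\end{proof}

\begin{thm}[Ratner \cite{Ra}, Shah \cite{Sh}]\label{thm:shah}
Let $\Gamma,\Gamma'\subset G$ be cocompact lattices. Let $G$ act diagonally on the right of $\Gamma\backslash G\times\Gamma'\backslash G$, and let $Y$ be the closure of the orbit of $o=(\Gamma,\Gamma')$. For every nonempty open interval $I$ and every sequence of integers $k_i\to\infty$, the set
$$\big\{o\cdot n(x)\,a(2^{-k_i});\ x\in I,\ i\geq1\big\}$$
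is dense in $Y$.
\end{thm}

By Ratner's orbit closure theorem, $Y$ is either the whole product or the closed orbit $(\Gamma\cap\Gamma')\backslash G$. Shah's theorem states that, if $G$ has a dense orbit in a finite volume homogeneous space, then the expanding translates of any open piece of a horospherical orbit through its base point, along any sequence, have dense union. It applies in both cases.

\section{The generic and the dense results}\label{sec:3}

\subsection{Main results}

The proof of Theorem \ref{thm:generic} rests on Lemma \ref{lem:key} below. It says that a perturbation of the metric away from a minimal hypersurface makes the restriction of $E_N$ to it injective.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
There are countably many closed $n$-manifolds $\si$, and for each of them the space of pairs (metric, immersion) is second countable. So countably many of the sets $\cU_i\times\cV_i$ given by Proposition \ref{prop:ift} cover all pairs $(g,\iota)$ in which $\iota$ is a nondegenerate closed minimal hypersurface for $g$. Denote by $\iota^i_g:\si_i\to M$ the corresponding families.

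Fix $i$, an integer $N$, and a nonempty set $V$ from a countable base of the topology of $\si_i$. Let $\mathcal O_{i,V,N}$ be the set of $g\in\cU_i$ which have a gap $N'\geq N$ such that
\begin{equation}\label{eq:inj}
f\in E_{N'}(g)\ \text{ and }\ f\circ\iota^i_g=0\ \text{ on }V\quad\Longrightarrow\quad f=0.
\end{equation}
This set is open, because $E_{N'}(g)$ and $\iota^i_g$ depend continuously on $g$.

It is also dense in $\cU_i$. Given $g\in\cU_i$, choose a gap $N'\geq N$ and a ball $V'\subset V$ on whose closure $\iota^i_g$ is injective. Apply Lemma \ref{lem:key} to the hypersurface $\iota^i_g(V')$, with $Z=\iota^i_g(\si_i)$. The perturbed metric agrees with $g$ near $Z$, so the immersion does not change, by Proposition \ref{prop:ift}(b). Thus \eqref{eq:inj} holds for it.

Consequently the sets $\mathcal O_{i,V,N}\cup(\cM\setminus\overline{\cU_i})$ are open and dense in $\cM$. By Theorem \ref{thm:bumpy}, the bumpy metrics which belong to all of them form a residual set. Let $g$ be such a metric. Each of its closed immersed minimal hypersurfaces is a reparametrization of some $\iota^i_g$ with $g\in\cU_i$. Then $g\in\mathcal O_{i,V,N}$ for all $V$ and $N$, and the theorem follows from \eqref{eq:inj}.
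\end{proof}

Theorem \ref{thm:dense} is a consequence of the following statement, which holds in every dimension.

\begin{thm}\label{thm:approx}
Let $\si$ be a nonempty closed embedded minimal hypersurface of $(M,g)$ which bounds. There are smooth metrics $g_i\to g$ and functions $f_i\in E(g_i)$, having $0$ as a regular value, such that $\{f_i=0\}$ is $g_i$-minimal and converges smoothly to $\si$.
\end{thm}

\begin{proof}
Fix an even integer $s>n+3$. It suffices to find a smooth metric arbitrarily close to $g$ in $H^{s+1}$ with the required property, the zero set being as close to $\si$ as we wish in $H^s$.\\

\noindent
{\it Step 1: a defining function.} Let $t$ be the signed distance to $\si$. Since $\si$ bounds, there is $\rho\in C^\infty(M)$ with $\{\rho=0\}=\si$ and $\pa_t\rho=1$ on $\si$. Choosing its Taylor coefficients in $t$ one after the other, we can assume that
$$\tau:=\Delta\rho=\rho^s\,b\quad\text{near }\si,$$
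with $b$ smooth. For a small $\delta>0$ we identify the collar $\{|\rho|<\delta\}$ with $\si\times(-\delta,\delta)$, with coordinates $(y,x)$, where $x=\rho$.

Let $\beta\in C_c^\infty(-\delta/2,\delta/2)$ be equal to $1$ near $0$. For $L\geq1$ put $\Lambda=(L^2-\Delta_\si)^{1/2}$, and for a function $h$ on $\si$ define
$$\cE h(\cdot,x)=x\,\beta(x)\,e^{-x^2\Lambda^2}h.$$
Then $\cE h=0$ and $\pa_x\cE h=h$ on $\si$. Rescaling $x$ on each eigenspace of $\Lambda$ gives
$$\Vert x^k\cE h\Vert_\sigma\leq C_{k,\sigma}\Vert\Lambda^{\sigma-k-3/2}h\Vert_{L^2}$$
for all integers $k,\sigma\geq0$. In particular, for $\sigma\geq1$,
\begin{equation}\label{eq:ext}
\Vert\cE h\Vert_{\sigma+1}\leq C_{L,\sigma}\Vert h\Vert_{\sigma-1/2},\qquad \Vert\tau\,\cE h\Vert_s\leq CL^{-3/2}\Vert h\Vert_{L^2}.
\end{equation}
Below, $C$ is independent of $L$, $r$ and $\lambda$, while $C_L$ is independent of $r$ and $\lambda$. The number $r>0$ is always small, depending on $L$.\\

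\noindent
{\it Step 2: making a zero set minimal.} Consider the closed convex set
$$B_r=\Big\{F\in H^s(M);\ \int_MF\,dv_g=0,\ \Vert F-\tau\Vert_s\leq r\Big\}.$$
For $F\in B_r$ let $f$ solve $\Delta f=F$ with $\int f=\int\rho$, so that $\Vert f-\rho\Vert_{s+2}\leq Cr$. Then $\{f=0\}$ is a regular level set close to $\si$, and $\Psi(y,x)=(y,f(y,x))$ is an $H^{s+2}$ diffeomorphism of the collar onto its image. For the standard properties of composition in Sobolev spaces we refer to \cite{IKT}.

On the collar put $\nu=\nabla f/|\nabla f|$ and $H_f=\dv\nu$. Let $h$ be the trace on $\si\times\{0\}$ of $(H_f/|\nabla f|)\circ\Psi^{-1}$. Since $\si$ is minimal, $H_\rho=\rho\,b_1$ with $b_1$ smooth. Hence on $\{f=0\}$ we have $H_f=(H_f-H_\rho)+(\rho-f)b_1$. The right side has $H^s$ norm at most $Cr$ on the collar, so
$$\Vert h\Vert_{s-1/2}\leq Cr.$$
Define
$$u=-(\cE h)\circ\Psi,\qquad g_F=e^{2u}\,\nu^\flat\otimes\nu^\flat+e^{2u/n}\big(g-\nu^\flat\otimes\nu^\flat\big),$$
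and extend them by $u=0$ and $g_F=g$ outside the collar. By \eqref{eq:ext},
\begin{equation}\label{eq:small}
\Vert u\Vert_{s+1}+\Vert g_F-g\Vert_{s+1}\leq C_Lr.
\end{equation}
The volume element of $g_F$ is $e^{2u}dv_g$, and the $g_F$-gradient of $f$ is $e^{-2u}\nabla f$. Therefore the Laplacian $\Delta_F$ of $g_F$ satisfies
\begin{equation}\label{eq:flux}
\Delta_Ff=e^{-2u}F.
\end{equation}
The $g_F$-mean curvature of the level sets of $f$ is
$$e^{-2u}\dv(e^u\nu)=e^{-u}(H_f+\pa_\nu u).$$
On $\{f=0\}$ we have $\pa_\nu u=-h|\nabla f|=-H_f$. So $\{f=0\}$ is $g_F$-minimal.\\

\noindent
{\it Step 3: the fixed point.} Let $\chi:[0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[0,1]$. For $\lambda\geq1$ set
$$P_F=\chi(-\Delta_F/\lambda),\qquad T(F)=e^{2u}\,(P_F\tau-c_F),$$
where $c_F$ is the $g_F$-mean of $\tau$. Then $\int T(F)\,dv_g=0$.

By \eqref{eq:small}, the operators $1-\Delta_F:H^{k+2}\to H^k$, $0\leq k\leq s$, are small perturbations of $1-\Delta$. So for even $k\leq s+2$ the norms $\Vert(1-\Delta_F)^{k/2}\cdot\Vert_{L^2}$ and $\Vert\cdot\Vert_k$ are uniformly equivalent. The spectral theorem gives
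\begin{equation}\label{eq:proj}
\Vert P_F\tau\Vert_{s+2}\leq C,\qquad\Vert P_F\tau-\tau\Vert_s\leq C\lambda^{-1}.
\end{equation}
Next, $\Vert(\cE h)\circ\Psi-\cE h\Vert_s\leq Cr\Vert\cE h\Vert_{s+1}\leq C_Lr^2$. Together with \eqref{eq:ext} this yields
$$\Vert(e^{2u}-1)\tau\Vert_s\leq2\Vert\tau\,\cE h\Vert_s+C_Lr^2\leq CL^{-3/2}r+C_Lr^2.$$
Since $\int\tau\,dv_g=0$, the number $|c_F|$ obeys a bound of the same form. Hence
$$\Vert T(F)-\tau\Vert_s\leq CL^{-3/2}r+C_Lr^2+C\lambda^{-1}.$$
We choose $L$ large, then $r$ as small as we wish, and then $\lambda$ large. With these choices $T(B_r)\subset B_r$.

By \eqref{eq:small} and \eqref{eq:proj}, $T(B_r)$ is bounded in $H^{s+1}$, hence precompact in $H^s$. The map $F\mapsto g_F$ is continuous into $C^1$, so the resolvent of $\Delta_F$ depends continuously on $F$ in the norm of operators on $L^2$. Thus $T$ is continuous into $L^2$, and therefore into $H^s$. By Schauder's theorem it has a fixed point $F$.\\

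\noindent
{\it Step 4: conclusion.} Suppose $F\in H^k$ with $k\geq s$. Then $f\in H^{k+2}$ and $h\in H^{k-1/2}$, so $u$ and $g_F$ belong to $H^{k+1}$. The eigenfunctions of $g_F$ are then in $H^{k+2}$, and $F=T(F)\in H^{k+1}$. By induction $f$ and $g_F$ are smooth. By \eqref{eq:flux},
$$\Delta_Ff=P_F\tau-c_F\in E(g_F),$$
and hence $f\in E(g_F)$. Its zero set is $g_F$-minimal by Step 2, and $g_F$ is as close to $g$ as we wish by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Theorems \ref{thm:bumpy} and \ref{thm:zhou}, and the comment on surfaces which follows the latter, Theorem \ref{thm:approx} applies to a dense set of metrics.
\end{proof}

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:key}
Let $V$ be an embedded minimal $n$-ball in $(M,g)$, contained in a closed set $Z$ with empty interior, and let $N$ be a gap of $g$. There are functions $u\in C_c^\infty(M\setminus Z)$, arbitrarily small in $C^\infty(M)$, such that no nonzero element of $E_N(e^{2u}g)$ vanishes on $V$.
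\end{lem}

\begin{proof}
Fix an open neighborhood of $0$ in $C_c^\infty(M\setminus Z)$, for the topology of $C^\infty(M)$, on which $N$ remains a gap. Choose $u$ in it so that the restriction map $E_N(e^{2u}g)\to C^\infty(V)$ has the largest possible rank. Rename $e^{2u}g$ as $g$, and let $K\subset E_N(g)$ be the kernel of the restriction. We must prove that $K=0$.\\

\noindent
{\it Step 1: first variation.} Let $f\in K$, with components $f_j$ and eigenvalues $\mu_j$. For $h\in C_c^\infty(M\setminus Z)$, let $\Delta_s$ be the Laplacian of $g_s=e^{2sh}g$ and let $\Pi_s$ be the spectral projection onto $E_N(g_s)$. Dots denote derivatives at $s=0$. We have
$$\dot\Delta\phi=-2h\,\Delta\phi+(n-1)\langle\nabla h,\nabla\phi\rangle.$$
Differentiating $\Delta_s\Pi_s=\Pi_s\Delta_s$ we obtain
\begin{equation}\label{eq:var}
(\Delta+\mu_j)\,\dot\Pi f_j=-(1-\Pi_0)\,\dot\Delta f_j.
\end{equation}
The restriction of $\dot\Pi f$ to $V$ agrees with that of an element of $E_N(g)$. Otherwise $s^{-1}\Pi_sf|_V$ would increase the rank for small $s\neq0$.

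Call $\eta\in C_c^\infty(V)$ \emph{admissible} if $\int_V\eta\phi\,dA=0$ for all $\phi\in E_N(g)$. This is a condition of finite codimension, so every nonempty open subset of $V$ supports a nonzero admissible function. Given an admissible $\eta$, let $w_j\in H^1(M)$ be the solution orthogonal to $E_N(g)$ of
$$(\Delta+\mu_j)\,w_j=\eta\,dA.$$
It is smooth outside $\spt\eta$. By \eqref{eq:var},
$$0=\int_V\eta\,\dot\Pi f\,dA=-\sum_j\int_Mw_j\,\dot\Delta f_j\,dv.$$
We integrate by parts and use that $h$ is arbitrary. This gives
\begin{equation}\label{eq:Q}
Q(w):=\sum_j\Big((n+1)\,\mu_jf_jw_j-(n-1)\langle\nabla f_j,\nabla w_j\rangle\Big)=0
\end{equation}
on $M\setminus Z$. By continuity it holds on $M\setminus\spt\eta$.\\

\noindent
{\it Step 2: the jump across $V$.} Let $t$ be the signed distance in Fermi coordinates along $V$. Solving in Taylor series, we find smooth functions $v_j$ with $v_j=0$ and $\pa_tv_j=\eta$ on $V$, such that $(\Delta+\mu_j)v_j$ vanishes to infinite order on $V$. Since $V$ is minimal,
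$$v_j=t\eta+O(t^3).$$
The function $w_j-\mathbf 1_{\{t>0\}}v_j$ solves an elliptic equation with smooth right side, so it is smooth near $V$. As \eqref{eq:Q} holds on both sides of $V$, it follows that $Q(v)$ vanishes to infinite order on $V$.

On $V$ we have $f=0$, hence $\pa_t^2f=\Delta f=-\sum_j\mu_jf_j$. Therefore
$$Q(v)=-(n-1)\,\eta\,\pa_tf\big|_V-2n\,t\,\eta\,\Delta f\big|_V+O(t^2).$$
Letting $\eta$ vary, we conclude that
\begin{equation}\label{eq:jump}
\Delta f=0\quad\text{and}\quad(n-1)\,\pa_tf=0\qquad\text{on }V.
\end{equation}

\noindent
{\it Step 3: conclusion.} By \eqref{eq:jump}, the space $K$ is invariant under $\Delta$. If $K\neq0$, it contains an eigenfunction $\phi$, whose eigenvalue $\mu$ is positive because $\phi$ vanishes on $V$.

If $n\geq2$, then $\phi=\pa_t\phi=0$ on $V$, which contradicts unique continuation. If $n=1$, take a nonzero admissible $\eta$. Then \eqref{eq:Q} for $f=\phi$ reads $2\mu\phi w=0$. Hence $w=0$ almost everywhere, and so $\eta=0$, which is again a contradiction.
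\end{proof}

\section{The case of hyperbolic surfaces}\label{sec:4}

In this section $X=\Gamma\backslash\hy$ is a closed oriented hyperbolic surface, and functions on $X$ are viewed as $\Gamma$-invariant functions on $\hy$.

\subsection{A relation along horocycles}

Let $f\in E(X)$ vanish on a segment of a geodesic $\ell$. By analyticity it vanishes on $\ell$. After a conjugation, $\ell$ is the imaginary axis. Write $R=R_\ell$, and set
$$F_j=f_j+f_j\circ R,$$
where the $f_j$ are the components of $f$. Each $F_j$ is even, is bounded together with its covariant derivatives, and satisfies $\Delta F_j=-\mu_jF_j$. Moreover $\sum_jF_j=0$ on $\ell$. We will show that every $F_j$ is zero.

\begin{prop}\label{prop:horo}
There are Schwartz functions $\kappa_j$ on $\re$, such that $K_j(\eta)=\int\kappa_j(u)e^{i\eta u}du$ is nonzero at some $\eta>0$ for every $j$, and
\begin{equation}\label{eq:horo}
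\sum_j\int_\re\kappa_j(u)\,F_j\big(g(u+i)\big)\,du=0\qquad\text{for all }g\in G.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: separation of variables.} Write $z=e^t(\sin\theta+i\cos\theta)$, with $|\theta|<\pi/2$. Then $\ell=\{\theta=0\}$ and $\Delta=\cos^2\theta\,(\pa_t^2+\pa_\theta^2)$. Let $c_j(\xi,\theta)$ be the solution of
$$\pa_\theta^2c=\big(\xi^2-\mu_j\sec^2\theta\big)\,c,\qquad c|_{\theta=0}=1,\qquad\pa_\theta c|_{\theta=0}=0.$$
It is an entire function of $\xi$. The Fourier transform of $F_j$ in $t$ is a distribution in $\xi$ which satisfies the same differential equation in $\theta$. Since $F_j$ is even in $\theta$,
\begin{equation}\label{eq:sep}
\widehat F_j(\xi,\theta)=c_j(\xi,\theta)\,\widehat F_j(\xi,0).
\end{equation}

Put $q_j=2e^{-\xi\theta}c_j$. For $\mathrm{Re}\,\xi>0$ and $\theta\geq0$, variation of constants gives
$$q_j(\xi,\theta)=1+e^{-2\xi\theta}-\frac{\mu_j}{2\xi}\int_0^\theta\big(1-e^{-2\xi(\theta-\sigma)}\big)\,q_j(\xi,\sigma)\sec^2\sigma\,d\sigma.$$
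By Gronwall's inequality,
$$|q_j(\xi,\theta)-1|\leq|e^{-2\xi\theta}|+2\big(e^{\mu_j\tan\theta/|\xi|}-1\big).$$
For $k\geq1$ let $y_k=2^{-k}=\cos\theta_k$, with $\theta_k>0$, and define $M_{j,k}(\eta)=q_j(\eta/y_k,\theta_k)$. The last estimate provides $A>0$, independent of $j$ and $k$, such that
$$|M_{j,k}(\eta)-1|\leq\tfrac12\qquad\text{if }\mathrm{Re}\,\eta>A.$$
By Montel's theorem we can pass to a subsequence of $k$ along which $M_{j,k}\to M_j$ locally uniformly on this half-plane, for every $j$. Then $|M_j-1|\leq1/2$.

Fix a nonzero $\psi\in C_c^\infty(A,\infty)$. Define Schwartz functions by
$$\int\kappa_{j,k}(u)e^{i\eta u}du=\frac{\psi(\eta)}{M_{j,k}(\eta)},\qquad\int\kappa_j(u)e^{i\eta u}du=\frac{\psi(\eta)}{M_j(\eta)}.$$
Then $\kappa_{j,k}\to\kappa_j$ in the Schwartz space. By \eqref{eq:sep}, the function
$$t\longmapsto\int\kappa_{j,k}(u)\,F_j(t+y_ku,\theta_k)\,du$$
is obtained from $F_j(\cdot,0)$ by the Fourier multiplier $\frac12\psi(y_k\xi)e^{\xi\theta_k}$. This multiplier does not depend on $j$. Since $\sum_jF_j(\cdot,0)=0$, we obtain
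\begin{equation}\label{eq:equi}
\sum_j\int\kappa_{j,k}(u)\,F_j(t+y_ku,\theta_k)\,du=0\qquad\text{for all }t\text{ and }k.
\end{equation}

\noindent
{\it Step 2: passing to horocycles.} Let $U(g)$ be the left side of \eqref{eq:horo}, and put $g_{t,k}=n(e^t\sin\theta_k)\,a(e^ty_k)$. The point with coordinates $(t+y_ku,\theta_k)$ is
$$g_{t,k}\Big(\frac{e^{y_ku}-1}{y_k}\sin\theta_k+i\,e^{y_ku}\Big).$$
The argument of $g_{t,k}$ tends to $u+i$, locally uniformly in $u$. The $F_j$ are bounded and Lipschitz, so \eqref{eq:equi} implies
\begin{equation}\label{eq:lim}
\varepsilon_k:=\sup_{t\in\re}|U(g_{t,k})|\longrightarrow0.
\end{equation}

\noindent
{\it Step 3: density.} The functions $f_j$ are invariant under $\Gamma$, and the functions $f_j\circ R$ are invariant under $\Gamma'=R\Gamma R$. Thus $U$ is the sum of a continuous function on $\Gamma\backslash G$ and a continuous function on $\Gamma'\backslash G$. In the notation of Theorem \ref{thm:shah}, we have $U(g)=\widetilde U(o\cdot g)$ for a continuous function $\widetilde U$ on the compact space $Y$.

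For small $\delta>0$ set
$$\varpi(\delta)=\sup\big\{|\widetilde U(p\cdot a(c))-\widetilde U(p)|;\ p\in Y,\ |c-1|\leq2\delta\big\}.$$
Then $\varpi(\delta)\to0$ as $\delta\to0$. Given $x\in(1,1+\delta)$, choose $t$ with $e^t\sin\theta_k=x$. Then
$$g_{t,k}=n(x)\,a(y_k)\,a(x/\sin\theta_k).$$
For large $k$ we deduce from \eqref{eq:lim} that
$$\big|\widetilde U\big(o\cdot n(x)a(y_k)\big)\big|\leq\varepsilon_k+\varpi(\delta),\qquad x\in(1,1+\delta).$$
Apply Theorem \ref{thm:shah} to each tail of our subsequence. We obtain $|\widetilde U|\leq\varpi(\delta)$ on $Y$. Letting $\delta\to0$ proves \eqref{eq:horo}.
\end{proof}

\subsection{Sums which vanish on a geodesic}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $U_j(g)$ be the $j$-th term of \eqref{eq:horo}. The function $g\mapsto F_j(g\cdot i)$ is an eigenfunction of the Casimir operator of $G$, with eigenvalue $-\mu_j$ in the usual normalization. The function $U_j$ is an average of its right translates by the elements $n(u)$. The Casimir operator commutes with right translations, so $U_j$ satisfies the same eigenvalue equation. Since the $\mu_j$ are distinct and $\sum_jU_j=0$, each $U_j$ vanishes.

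Fix $j$ and $g\in G$, and put $P=F_j\circ g$. The identity $U_j(g\,n(x)a(y))=0$ reads
$$\int\kappa_j(u)\,P(x+yu+iy)\,du=0\qquad\text{for all }x\in\re,\ y>0.$$
Hence the Fourier transform of $P$ in $x$ satisfies $K_j(y\xi)\widehat P(\xi,y)=0$.

Given $\xi_0>0$, choose $y_0$ with $K_j(y_0\xi_0)\neq0$. Then $\widehat P$ vanishes near $(\xi_0,y_0)$. It solves the ordinary differential equation
$$y^2(\pa_y^2-\xi^2)\widehat P+\mu_j\widehat P=0,$$
so it vanishes for $\xi$ near $\xi_0$ and all $y>0$. Since $P$ is real, the same holds for $\xi_0<0$. Thus $\widehat P(\cdot,y)$ is supported at $\xi=0$. As $P$ is bounded, it does not depend on $x$.

The element $g$ was arbitrary, so $F_j$ is constant on every horocycle, and hence constant. If $\mu_j>0$, this forces $F_j=0$. The remaining term, with $\mu_j=0$, then vanishes too, because $\sum_jF_j=0$ on $\ell$. Therefore $f+f\circ R=\sum_jF_j=0$.
\end{proof}

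\begin{rem}
The segment need not lie on a closed geodesic. Also, every component of $f$ is odd. So eigenfunctions of $X$ with distinct eigenvalues, none of which vanishes identically on a given geodesic segment, have linearly independent restrictions to it.
\end{rem}

\subsection{Mirrors}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
(a) Let $f\neq0$ vanish on $\ell$. By Theorem \ref{thm:odd}, both $\Gamma$ and $R_\ell$ preserve $f^2$, which is not constant. By Lemma \ref{lem:closed}, the group of isometries which preserve $f^2$ is discrete. So $\ell$ projects to a mirror.

Now let $\Gamma_\ell=\langle\Gamma,R_\ell\rangle$ be discrete. Every hyperbolic $2$-orbifold has area at least $\pi/42$, so the index of $\Gamma$ in $\Gamma_\ell$ is at most $d=168(m-1)$. Hence $R_\ell$ normalizes a subgroup $\Gamma_0\subset\Gamma$ of index at most $d!$, namely the intersection of the $\Gamma_\ell$-conjugates of $\Gamma$. There are finitely many such subgroups, because $\Gamma$ is finitely generated.

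The normalizer of each $\Gamma_0$ is discrete, by Lemma \ref{lem:closed}. So the axes of its reflections form a locally finite $\Gamma_0$-invariant family. They project to finitely many closed geodesics of the compact surface $\Gamma_0\backslash\hy$, and hence of $X$. Thus $X$ has finitely many mirrors. A nodal minimal hypersurface is a union of mirrors, so there are only finitely many of them.

(b) If $X$ has a mirror, then $\Gamma$ has finite index in a cocompact discrete group $\Gamma_\ell$ which reverses orientation. As abstract groups with a marking of $\Gamma$, there are countably many such pairs. Fix one. The Teichm\"uller space of $\Gamma_\ell\cap G$ is a complex submanifold of that of $\Gamma$, and so has complex dimension at most $3m-3$. The Teichm\"uller space of $\Gamma_\ell$ is the fixed set of an antiholomorphic involution of it. Its real dimension is therefore at most $3m-3$. The last assertion follows from (a).

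(c) Let $\widetilde\si\subset\hy$ be the preimage of $\si$. Suppose $\si=\{f=0\}$ with $f\in E(X)$. By Theorem \ref{thm:odd}, $f$ is odd under the reflection in each component of $\widetilde\si$. So these reflections preserve $\widetilde\si$, and $\si$ is the boundary of $\{f>0\}$.

Conversely, suppose that the two conditions hold. The group $S$ of isometries which preserve $\widetilde\si$ contains $\Gamma$ and the reflections in the components of $\widetilde\si$. It is discrete by Lemma \ref{lem:closed}. It acts transitively on the components of $\hy\setminus\widetilde\si$, since adjacent ones are exchanged by a reflection.

Give these components signs so that adjacent ones have opposite signs. This can be done in exactly two ways, which defines a character $\epsilon:S\to\{\pm1\}$. It equals $-1$ on the reflections in the components of $\widetilde\si$. It equals $1$ on $\Gamma$, because $\si$ bounds.

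Let $D$ be one component and $S_D$ its stabilizer, on which $\epsilon=1$. Let $\phi$ be the first Dirichlet eigenfunction of the compact orbifold $S_D\backslash\overline D$. We view it as an $S_D$-invariant function which is positive on $D$ and zero on $\pa D$. Extend it to $\hy$ by
$$\phi(\gamma z)=\epsilon(\gamma)\,\phi(z),\qquad\gamma\in S,\ z\in\overline D.$$
The extension is odd across each component of $\widetilde\si$, so it is a smooth eigenfunction. It is $\Gamma$-invariant, and its zero set is $\widetilde\si$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abraham, \emph{Bumpy metrics}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 1--3.

\bibitem{Al} J. H. Albert, \emph{Genericity of simple eigenvalues for elliptic PDE's}, Proc. Amer. Math. Soc. 48 (1975), 413--418.

\bibitem{An} D. V. Anosov, \emph{Generic properties of closed geodesics}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 675--709.

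\bibitem{BBH} T. Beck, S. Becker-Kahn and B. Hanin, \emph{Nodal sets of smooth functions with finite vanishing order and $p$-sweepouts}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. 185 (2011), 199--237.

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. IH\'ES 137 (2023), 245--342.

\bibitem{EP} A. Enciso and D. Peralta-Salas, \emph{Eigenfunctions with prescribed nodal sets}, J. Differential Geom. 101 (2015), 197--211.

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982), 385--391.

\bibitem{GRS} A. Ghosh, A. Reznikov and P. Sarnak, \emph{Nodal domains of Maass forms I}, Geom. Funct. Anal. 23 (2013), 1515--1568.

\bibitem{Gro} M. Gromov, \emph{Dimension, nonlinear spectra and width}, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

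\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013).

\bibitem{LMN} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018), 933--961.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017), 577--616.

\bibitem{Ra} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem{Sh} N. A. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996), 105--125.

\bibitem{So} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023), 859--895.

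\bibitem{Ta} T. Talipov, \emph{On filtration formula and nodal sets in min-max theory}, arXiv:2609.37769 (2026).

\bibitem{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

\bibitem{Wh} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017), 1149--1155.

\bibitem{Zho} X. Zhou, \emph{On the Multiplicity One Conjecture in min-max theory}, Ann. of Math. 192 (2020), 767--820.

\end{thebibliography}

\end{document}
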